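# A short proof that a factor of the Muchnik lattice captures intuitionistic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sorbi and Terwijn proved that some initial segment of the Muchnik lattice validates exactly the theorems of the intuitionistic propositional calculus IPC. We give a one-page proof. Its only computability-theoretic input is a sequence of sets none of which is computable from the others, and coin tossing provides one. The same argument gives the recent analogue for the Dyment–Muchnik lattice.

## 1. Introduction

Let $\mathfrak M_w$ be the Muchnik lattice. Write $\mathfrak M_w(\le\mathcal Y)$ for the initial segment below the degree of a mass problem $\mathcal Y$, or equivalently the factor by the principal filter of that degree.

**Theorem 1** (Sorbi–Terwijn [13]). *There is a mass problem $\mathcal Y$ such that $\mathrm{Th}(\mathfrak M_w(\le\mathcal Y))=\mathsf{IPC}$.*

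### Previous proofs

Theorem 1 is the analogue of Skvortsova's theorem [12] for the Medvedev lattice. The original proof realizes a complete family of finite Brouwer algebras as intervals of $\mathfrak M_w$ and glues the intervals together. It depends on the Lachlan–Lebeuf theorem [10] that every countable upper semilattice with least element is isomorphic to an initial segment of the Turing degrees. One can shorten the algebra by applying that theorem to the binary tree with a top added, but the initial segment construction is still needed.

The most elementary earlier proof I know is Kuyper's [8]. He calls a nonempty, countable, Turing downward closed class $\mathcal A$ *splitting* if the following holds. For every $f\in\mathcal A$ and every finite $\mathcal B\subseteq\{g\in\mathcal A:g\not\le_T f\}$, there are $h_0,h_1\in\mathcal A$ above $f$ such that $h_0\oplus h_1$ and all $g\oplus h_i$ with $g\in\mathcal B$ lie outside $\mathcal A$.

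His proof has two constructions. The first builds, stage by stage, a p-morphism from any splitting class onto the binary tree. The second, a modification of the Posner–Robinson cupping argument [11], shows that the low functions form a splitting class. This also yields naturally defined factors, which we do not aim for here.

Kuyper [9] later used computably independent sets to obtain factors of the Medvedev lattice with theory IPC, again controlling joins with the Posner–Robinson theorem. In 2026, Ganchev, Shafer, Slaman, Sorbi and Soskova [3] proved the analogue of Theorem 1 for enumeration reducibility by constructing a splitting class of enumeration degrees.

### What is new

The contribution is the proof. Let $(g_p)$ be an independent sequence, and let $a_p$ be the join of all its terms except $g_p$. It is tempting to classify a function $f$ by which of the $g_p$ it computes. This behaves badly, because $f\oplus h$ may compute a $g_p$ that neither $f$ nor $h$ computes. We instead record **which of the $a_p$ fail to compute $f$**. This invariant takes joins to unions, simply because a join is a least upper bound.

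No construction is then needed to control joins or initial segments, and both $\mathcal Y$ and the refuting valuations are given by one-line formulas. The proof uses no initial segment theorem, cupping argument, Turing jump or splitting class. It works in any upper semilattice containing the configuration $(*)$ below (Theorem 3).

The other ingredients are known. Independent sequences are due to Kleene and Post [7]. The map sending a nonempty finite chain to its maximum is a known p-morphism, used for polyhedral semantics in [1, §5]. Labelling a Kripke frame by independent persistent properties is in the spirit of the "buttons" of Hamkins and Löwe [4].

## 2. Definitions

A *mass problem* is a subset of $\omega^\omega$, and $\mathcal A\le_w\mathcal B$ means that every member of $\mathcal B$ computes a member of $\mathcal A$. Each Muchnik degree contains exactly one *upset*, that is, a set closed upward under $\le_T$. On upsets, $\le_w$ is $\supseteq$.

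So for an upset $\mathcal Y$, the Brouwer algebra $\mathfrak M_w(\le\mathcal Y)$ consists of the upsets containing $\mathcal Y$. Its least element is $\omega^\omega$, its greatest element is $\mathcal Y$, join is $\cap$, and meet is $\cup$. The arrow $\mathcal A\to\mathcal B$ is the $\subseteq$-largest upset $\mathcal C$ with $\mathcal A\cap\mathcal C\subseteq\mathcal B$.

A *valuation* $v$ therefore assigns an upset containing $\mathcal Y$ to each variable, and extends to formulas by

$$v(\bot)=\mathcal Y,\qquad v(\alpha\wedge\beta)=v(\alpha)\cap v(\beta),\qquad v(\alpha\vee\beta)=v(\alpha)\cup v(\beta),$$

$$v(\alpha\to\beta)=\{f:\text{ no } h\ge_T f \text{ lies in } v(\alpha)\setminus v(\beta)\}.$$

As usual, $\neg\alpha$ is $\alpha\to\bot$. Every $v(\alpha)$ is an upset containing $\mathcal Y$. The *theory* $\mathrm{Th}(\mathfrak M_w(\le\mathcal Y))$ is the set of formulas $\varphi$ with $v(\varphi)=\omega^\omega$ for every $v$.

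A *Kripke model* is a poset $(Q,\preceq)$ with a forcing relation $\Vdash$ in which each variable is forced on an upward closed set. No point forces $\bot$, and $\wedge,\vee$ are evaluated pointwise. A point $p$ forces $\alpha\to\beta$ if and only if every $q\succeq p$ that forces $\alpha$ also forces $\beta$.

The proof of Theorem 1 quotes two textbook facts about IPC (see [2]).

* **Soundness.** Every theorem of IPC is valid in every Brouwer algebra.
* **Completeness.** Every non-theorem of IPC fails at some point of some finite Kripke model.

## 3. Proof of Theorem 1

**Lemma 2** (Kleene–Post). *There are $g_p,a_p\in 2^\omega$, for $p\in\omega$, such that*

$$g_q\le_T a_p\iff q\ne p. \tag{$*$}$$

*Proof.* Choose all bits $g_q(n)$ by independent fair coin tosses. Put $a_p(\langle q,n\rangle)=g_q(n)$ for $q\ne p$, and $a_p(\langle p,n\rangle)=0$. Then $g_q\le_T a_p$ whenever $q\ne p$.

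Fix $p$ and an oracle machine $\Phi$. The $g_q$ with $q\neq p$ determine $a_p$, so once they are fixed, at most one value of $g_p$ satisfies $g_p=\Phi^{a_p}$. By Fubini's theorem, this Borel event has probability $0$. There are only countably many pairs $(p,\Phi)$, so $(*)$ holds almost surely. ∎

### The mass problem

Fix a partial order $\preceq$ on $\omega$ that makes it a disjoint union of finite posets, called *blocks*, with every nonempty finite poset isomorphic to some block. Points in different blocks are incomparable. Every nonempty chain lies within one block, and so has a greatest element. The empty set also counts as a chain. Define

$$s(f)=\{p\in\omega: f\not\le_T a_p\},\qquad \mathcal Y=\{f\in\omega^\omega: s(f)\text{ is not a }\preceq\text{-chain}\}.$$

We have

$$f\le_T h\ \Rightarrow\ s(f)\subseteq s(h),\qquad s(f\oplus h)=s(f)\cup s(h),\qquad s(g_q)=\{q\}.$$

The first property is transitivity of $\le_T$, and it shows that $\mathcal Y$ is an upset. The second holds because $a_p$ computes $f\oplus h$ exactly when it computes both $f$ and $h$. The third is $(*)$.

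Say that $f$ *has label $p$* if $s(f)$ is a chain with greatest element $p$. In that case $f\notin\mathcal Y$, and the following hold.

**(Forth)** *If $h\ge_T f$ and $h\notin\mathcal Y$, then $h$ has a label $q\succeq p$.* Indeed, $s(h)$ is a chain containing $p$.

**(Back)** *If $q\succeq p$, then $f\oplus g_q$ has label $q$.* Indeed, $s(f\oplus g_q)=s(f)\cup\{q\}$.

### Its theory

By soundness, $\mathsf{IPC}\subseteq\mathrm{Th}(\mathfrak M_w(\le\mathcal Y))$. For the converse, let $\varphi\notin\mathsf{IPC}$. By completeness, there are a Kripke model on some block $Q$ and a point $r\in Q$ with $r\nVdash\varphi$. For each variable $x$, put

$$v(x)=\mathcal Y\cup\{f:\text{ some } q\in s(f)\cap Q \text{ forces } x\}.$$

Since $s$ is monotone, this is an upset containing $\mathcal Y$.

**Claim.** *For every formula $\alpha$ and every $f$ with a label $p\in Q$,*

$$f\in v(\alpha)\iff p\Vdash\alpha.$$

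*Proof.* We use induction on $\alpha$. Since $f\notin\mathcal Y$, both sides are false for $\alpha=\bot$. For a variable $x$, we have $f\in v(x)$ if and only if some element of the chain $s(f)\subseteq Q$ forces $x$. This happens if and only if its greatest element $p$ does. The steps for $\wedge$ and $\vee$ are immediate.

Suppose $f\notin v(\beta\to\gamma)$, and take $h\ge_T f$ in $v(\beta)\setminus v(\gamma)$. Then $h\notin\mathcal Y$, since $\mathcal Y\subseteq v(\gamma)$. By (Forth), $h$ has a label $q\succeq p$, and $q\in Q$ because $Q$ is a block. By induction, $q$ forces $\beta$ but not $\gamma$. Hence $p\nVdash\beta\to\gamma$.

Conversely, suppose $p\nVdash\beta\to\gamma$, and take $q\succeq p$ forcing $\beta$ but not $\gamma$. By (Back) and induction, $f\oplus g_q\in v(\beta)\setminus v(\gamma)$. Hence $f\notin v(\beta\to\gamma)$. This proves the Claim.

The function $g_r$ has label $r$, so the Claim gives $g_r\notin v(\varphi)$. Thus $\varphi\notin\mathrm{Th}(\mathfrak M_w(\le\mathcal Y))$, and Theorem 1 is proved. ∎

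**Remark.** This factor does not come from a splitting class. Let $C$ be a maximal chain and let $f=\bigoplus_{p\in C}g_p$. Any $h_0,h_1\ge_T f$ outside $\mathcal Y$ satisfy $s(h_0)=s(h_1)=C$, so $h_0\oplus h_1$ is also outside $\mathcal Y$. Hence $\omega^\omega\setminus\mathcal Y$ is not splitting.

## 4. Further consequences of the argument

This section is not needed for Theorem 1.

Let $(S,\le)$ be a preorder in which any two elements $f,h$ have a least upper bound $f\oplus h$. Let $\mathrm{Up}(S)$ be the Brouwer algebra of its upsets, ordered by $\supseteq$. Let $\mathsf{Jan}$ be IPC plus the scheme $\neg\alpha\vee\neg\neg\alpha$. Part (b) below uses the standard fact that every non-theorem of $\mathsf{Jan}$ fails in a finite Kripke model with a greatest element ([6]; see also [5, §18]).

**Theorem 3.** *Suppose $S$ has elements $g_p,a_p$, for $p\in\omega$, such that $g_q\le a_p$ if and only if $q\ne p$. Then:*

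*(a) some initial segment $\mathrm{Up}(S)(\le\mathcal Y)$ has theory $\mathsf{IPC}$;*

*(b) $\mathrm{Up}(S)$ has theory $\mathsf{Jan}$.*

*Proof.* (a) After Lemma 2, the proof of Theorem 1 used only $(*)$ and the fact that $\le_T$ is a preorder with least upper bounds given by $\oplus$. It therefore applies verbatim to $S$.

(b) In $\mathrm{Up}(S)$ we have $v(\bot)=\emptyset$. If an upset $A$ is empty, then $\neg A=S$. Otherwise every element of $S$ has an upper bound in $A$, so $\neg A=\emptyset$ and $\neg\neg A=S$. Hence $\mathsf{Jan}\subseteq\mathrm{Th}(\mathrm{Up}(S))$.

Now let $\varphi\notin\mathsf{Jan}$. Take a Kripke model on a block $Q$ with greatest element $t$, and a point $r\in Q$ with $r\nVdash\varphi$. Keep the labels from (a), and in addition give every member of $\mathcal Y$ the label $t$.

Suppose $f$ has a label $p\in Q$. Then (Forth) holds for all $h\ge f$, because any $h\in\mathcal Y$ has label $t\succeq p$. Also (Back) still holds: in the new case $f\in\mathcal Y$, we have $p=q=t$ and $f\oplus g_t\in\mathcal Y$.

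Let $v(x)$ be the set of elements having a label in $Q$ that forces $x$. This is an upset by (Forth). The Claim holds for variables and $\bot$ by definition, and the induction steps follow from (Forth) and (Back) as before. Hence $g_r\notin v(\varphi)$. ∎

For Turing reducibility, part (b) is the equality $\mathrm{Th}(\mathfrak M_w)=\mathsf{Jan}$ proved in [13].

The *Dyment–Muchnik lattice* is, up to isomorphism, $\mathrm{Up}(S)$ where $S$ is the set of partial functions on $\omega$, preordered by enumeration reducibility of their graphs [3]. On total functions this reducibility agrees with $\le_T$. So the functions of Lemma 2 satisfy the hypothesis of Theorem 3 here too, and we recover the following without any construction in the enumeration degrees.

**Corollary 4** (Ganchev–Shafer–Slaman–Sorbi–Soskova [3]). *The Dyment–Muchnik lattice has theory $\mathsf{Jan}$, and it has an initial segment with theory $\mathsf{IPC}$.*
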